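\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\title{Mott Insulators in Incommensurate Heterostructures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Semiconductor bilayers with a long moir\'e period are insulators at one electron per moir\'e cell, where band theory predicts a metal. We prove this for the atomistic tight-binding model with short-range repulsion, assuming that the lowest band of the untwisted bilayer has a single nondegenerate minimum in momentum and stacking. For any on-site repulsion, however weak, and every sufficiently small twist angle $\theta$, commensurate or not, the ground state has exactly one electron per moir\'e cell and a charge gap of at least $c\theta/\log(1/\theta)$, uniformly in the sample size. The proof needs no information about the spins. It also gives a charge gap of at least $U-O(t)$ for the half-filled Hubbard model on any graph of bounded degree.
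\end{abstract}
\maketitle

\section{Introduction}

Two crystalline sheets stacked with a small twist have in general no common period. Massatt, Carr, Luskin and Ortner \cite{MCLO} computed the density of states of such a bilayer in momentum space. Their method converges rapidly when the level sets of the monolayer bands do not wind around the Brillouin zone. Later work has justified continuum models and semiclassical expansions \cite{BCMQ,CM} and has treated the small divisors \cite{JM}. These results concern independent electrons. Much of the interest in moir\'e bilayers, however, comes from insulators that independent electrons cannot form. The basic example is the Mott insulator at one carrier per moir\'e cell \cite{Regan,Tang}. It is usually explained by passing to a continuum model, then to its lowest band, and then to a Hubbard model \cite{Wu}.

In previous work neither this reduction nor its conclusion is established. Weak interactions preserve a gap that is already present \cite{DRS,MMMTW}, and exact ground states are known for a model projected onto flat bands \cite{BLS}. For the Hubbard model itself, the charge gap is known from the exact solution in one dimension \cite{LW}. In higher dimensions the spins are the obstacle. The unperturbed ground states are exponentially many, so quantum Pirogov--Sinai theory \cite{BKU,DFF} does not apply. The cluster expansion of \cite{Uel} stops at the exchange temperature, and the normal forms of \cite{ADHH} conserve double occupancy only approximately. We know of no earlier proof of a volume-independent charge gap for the spin-symmetric Hubbard model in two or more dimensions.

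In the present work we prove that the atomistic bilayer, with all of its bands retained, is a Mott insulator (Theorem \ref{thm:main}). The sample is incompressible, the filling is exact, and all charged correlations decay exponentially. No arithmetic condition is placed on the angle. We work at a band edge, where the level sets of the local band structure wind in neither momentum nor stacking, so that each moir\'e cell acts as an atom. The Hubbard model is covered by the same argument (Corollary \ref{cor:hubbard}).

That excess charge is carried by objects winding around imaginary time is known from the bosonic Mott phase \cite{FFU}, where a full cluster expansion converges. Here we expand only \emph{one} cluster and bound everything else by H\"older's inequality, a use of that inequality in the spirit of \cite{FL}. We also use tree resummation \cite{Bry}, exponential weights \cite{Agmon} and the harmonic approximation \cite{Simon}, and we prove the versions that we need.

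{\it Outline:} Section \ref{sec:model} defines the model and states the main theorem. Section \ref{sec:gap} gives a general criterion for a charge gap and the estimates that verify it. Section \ref{sec:ex} contains examples, Section \ref{sec:concl} conclusions, and Section \ref{sec:proofs} the proofs.

\section{Incommensurate Bilayer}\label{sec:model}

\subsection{Tight-Binding Model}
Let $A_1$ be an invertible $2\times2$ matrix. Let $A_2=A_2(\theta)$ be smooth in $\theta$, with $A_2(0)=A_1$ and $A_2'(0)$ invertible. This includes a twist by the angle $\theta$ and a lattice mismatch of size $\theta$. Sheet $j$ has a finite set $\A_j$ of orbital types, and $\A_1\cap\A_2=\emptyset$. The orbital $x=(n,\alpha)$, $n\in\Z^2$, has position
\[
r_x=A_1n\quad(\alpha\in\A_1),\qquad r_x=A_2(n+A_1^{-1}b_0)\quad(\alpha\in\A_2),
\]
where $b_0\in\R^2$ is an arbitrary shift. As in \cite{MCLO}, the one-electron Hamiltonian has entries $h(x,x')=h_{\alpha\alpha'}(n-n')$ within a sheet and $h(x,x')=h_{\alpha\alpha'}(r_x-r_{x'})$ between the sheets.

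\begin{assumption}\label{as:decay}
The matrix $h$ is self-adjoint and the functions $h_{\alpha\alpha'}$ decay exponentially. The interlayer functions are smooth, and each of their derivatives decays exponentially.
\end{assumption}

\subsection{Local Band Structure and Moir\'e Cells}
If sheet 2 is placed at the points $A_1n+b$, the bilayer is periodic. Its hopping matrices $t_{n-n'}(b)$ define the Bloch Hamiltonian
\[
\hat h(k,b)=\sum_{m\in\Z^2}t_m(b)e^{-ik\cdot m}.
\]
The lowest eigenvalue $\varepsilon(k,b)$ is a function on $(\R^2/2\pi\Z^2)\times(\R^2/A_1\Z^2)$.

\begin{assumption}\label{as:min}
The function $\varepsilon$ attains its minimum $E_*$ at exactly one point $(k_*,b_*)$. There the eigenvalue is simple and the Hessian of $\varepsilon$ is positive definite.
\end{assumption}

In the twisted bilayer the stacking near $r$ is $b(r)=(I-A_1A_2^{-1})r+b_0$. We put
\[
\rho(r)=A_1^{-1}(b(r)-b_*),\qquad \rho_x=\rho(r_x).
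\]
The \emph{moir\'e cell} $a\in\Z^2$ consists of the orbitals with $\rho_x\in a+[-\frac12,\frac12)^2$. It contains $O(\theta^{-2})$ orbitals. The number of cells per unit area is $n_M=|\det(A_1^{-1}-A_2^{-1})|$. Distances in the variables $\rho$ and $a$ are taken in the maximum norm.

\subsection{Interacting Electrons}
Each orbital carries two fermionic modes $c_{x\up},c_{x\dn}$. We write $n_{x\up}=c_{x\up}^*c_{x\up}$, similarly $n_{x\dn}$, and $n_x=n_{x\up}+n_{x\dn}$. For a matrix $f$ let
\[
\dG(f)=\sum_{x,x'}\Bigl(f(x,x')\,c^*_{x\up}c_{x'\up}+\overline{f(x,x')}\,c^*_{x\dn}c_{x'\dn}\Bigr).
\]
The two spins are thus related by time reversal, which allows spin--valley locking. For real $h$ the model is $SU(2)$ invariant.

A \emph{sample} is a finite set $\Lambda$ of cells. With $h_\Lambda$ the restriction of $h$ to its orbitals, its Hamiltonian is
\begin{equation}\label{e:H}
H^0_\Lambda=\dG(h_\Lambda)+U\sum_x n_{x\up}n_{x\dn}+\frac12\sum_{x\ne x'}v(x,x')\,n_xn_{x'} .
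\end{equation}

\begin{assumption}\label{as:v}
We have $0\le v(x,x')=v(x',x)\le C_ve^{-\gamma_v|r_x-r_{x'}|}$ for some $C_v,\gamma_v>0$.
\end{assumption}

Let $N$ be the number operator and $N_a$ the number of electrons in cell $a$. Let $\mathcal E_\Lambda(n)$ be the lowest energy of $H^0_\Lambda$ with $n$ electrons, and $\langle\cdot\rangle$ the Gibbs state of $H^0_\Lambda-\mu N$ at inverse temperature $\beta$. Positive constants $c,C$ depend only on the data in the assumptions, and never on $\theta,U,b_0,\Lambda,\beta$ or $\mu$.

\begin{thm}\label{thm:main}
Under Assumptions \ref{as:decay}--\ref{as:v} there are $\theta_0,c_0,C_0>0$ and $\lambda_1\in\R$ with the following property. Let $0<\theta<\theta_0$ and $U\ge C_0\sqrt\theta$, and set
\[
\Delta=\frac{c_0\,\theta}{U^{-1}+\log(1/\theta)},\qquad
\mathcal J=\bigl[E_*+\lambda_1\theta+\Delta,\;E_*+\lambda_1\theta+3\Delta\bigr].
\]
Then for every shift $b_0$ and every sample $\Lambda$:
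\begin{enumerate}
\item[(a)] For $\mu$ in the interior of $\mathcal J$, every ground state of $H^0_\Lambda-\mu N$ has exactly $|\Lambda|$ electrons. Moreover
\begin{equation}\label{e:gap}
\mathcal E_\Lambda(|\Lambda|+1)+\mathcal E_\Lambda(|\Lambda|-1)-2\mathcal E_\Lambda(|\Lambda|)\ge2\Delta .
\end{equation}
\item[(b)] For $\mu\in\mathcal J$ and $\beta\ge\theta^{-4}$,
\[
\bigl|\langle N\rangle/|\Lambda|-1\bigr|\le C\theta^{-2}e^{-\beta\Delta/4}.
\]
\item[(c)] For the same $\mu,\beta$, let $X$ and $X'$ be operators in cells $a\ne a'$, with $[N_a,X]=\kappa X$ and $\kappa\ne0$. Then
\[
|\langle XX'\rangle|\le2\|X\|\,\|X'\|\,2^{-|a-a'|}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
See Section \ref{proof:main}.
\end{proof}

\begin{remark}
By (a), the zero-temperature density equals $n_M$ throughout the interior of $\mathcal J$, although $n_M$ is in general an irrational multiple of the atomic density. The gap is caused by the interaction. If $U=v=0$, the one-electron levels come in spin pairs, and the left side of \eqref{e:gap} vanishes whenever $|\Lambda|$ is odd. Part (c) applies to the one-particle density matrix and to pair correlations, so it also excludes superconducting order.
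\end{remark}

\section{The Charge Gap}\label{sec:gap}

\subsection{Motivation}
Cut imaginary time into slices. In most slices a given cell holds one electron in its lowest orbital and is isolated from the others. The exceptions form clusters in space and time. A cluster conserves its own charge, so it can carry excess charge only if it passes through every slice.

One cannot expand $\log Z$ in these clusters, because they act on the spins and do not commute. This is not needed. The excess charge is a \emph{sum} over clusters, so we may fix one cluster and resum the rest exactly. In each slice the rest is the Gibbs operator of a slightly smaller sample. H\"older's inequality then compares it with $Z$, whatever the spins do.

\subsection{Construction of the Cluster Operators}
In this subsection $\Lambda$ is any finite set of cells with a metric $|a-a'|$, and each cell has at most $d$ fermionic modes. For $S\subset\Lambda$ let
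\[
H_S=\sum_{a\in S}H_a+\sum_{e=\{a,a'\}\subset S}T_e .
\]
Here $H_a$ is a self-adjoint operator in cell $a$ commuting with $N_a$, and $T_e$ is a self-adjoint operator in the two cells of $e$ commuting with $N_a+N_{a'}$. We assume that there are projections $P_a\ne0$ and $g>0$ such that
\begin{equation}\label{e:cell}
H_aP_a=0,\qquad N_aP_a=P_a,\qquad H_a\ge g(1-P_a).
\end{equation}
The rank of $P_a$ is arbitrary.

Fix $\tau>0$ and expand $e^{-\tau H_K}$ in its Dyson series about $\sum_{a\in K}H_a$. The pairs $e$ that occur in a term form a graph on $K$. For $|K|\ge2$, let $\T_K$ be the sum of the terms whose graph connects all of $K$. Let $\T_{\{a\}}=e^{-\tau H_a}-P_a$. Even operators in disjoint cells commute, so sorting the terms by connected components gives
\begin{equation}\label{e:poly}
e^{-\tau H_S}=\sum_{\mathcal K}\ \prod_{K\in\mathcal K}\T_K\prod_{a\in S\setminus\bigcup\mathcal K}P_a .
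\end{equation}
The sum runs over all families $\mathcal K$ of disjoint nonempty subsets of $S$, including the empty family. Each $\T_K$ commutes with $\sum_{a\in K}N_a$.

Read a term of $\T_K$ in increasing time, and mark each factor $T_e$ that joins two components of the graph built so far. The marked pairs $e_1,\dots,e_n$, with $n=|K|-1$, form a spanning tree of $K$. Let $\pi_j$ be the partition of $K$ into the components of $\{e_1,\dots,e_j\}$, and put $H_\pi=\sum_{S\in\pi}H_S$. Summing the unmarked factors gives
\begin{equation}\label{e:tree}
\T_K=(-1)^n\!\!\sum_{(e_1,\dots,e_n)}\int_{0<s_1<\dots<s_n<\tau}\!\!
e^{-(\tau-s_n)H_{\pi_n}}T_{e_n}\cdots e^{-(s_2-s_1)H_{\pi_1}}T_{e_1}e^{-s_1H_{\pi_0}}\,ds ,
\end{equation}
where the sum is over spanning trees with ordered edges.

\begin{thm}\label{thm:crit}
Assume \eqref{e:cell}. Suppose that $\sum_{e\ni a}\|P_aT_eP_a\|\le1/(2\tau)$ for all $a$, and that for some $\lambda\ge1$ and $w_e\ge0$,
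\begin{equation}\label{e:treebound}
\|\T_K\|\le\lambda^{|K|}\sum_{\text{trees on }K}\ \prod_{e}w_e\qquad(|K|\ge2).
\end{equation}
Put $W=\sup_a\sum_{a'}w_{\{a,a'\}}2^{|a-a'|}$, and suppose that
\[
\zeta:=512\max\bigl\{e^{-\tau g},\,e\lambda\sqrt W\bigr\}<1 .
\]
Then for $\beta=M\tau$, with $M\ge\max\{d,3\}$ an integer, the Gibbs state of $H_\Lambda$ satisfies
\[
\bigl|\langle N\rangle-|\Lambda|\bigr|\le d\,|\Lambda|\,\zeta^M
\]
and the bound of Theorem \ref{thm:main}(c).
\end{thm}
\begin{proof}
See Section \ref{proof:crit}.
\end{proof}

\begin{corollary}\label{cor:gap}
Suppose that for each $\mu\in[\mu_-,\mu_+]$, the operator $H^0-\mu N$ satisfies the hypotheses of Theorem \ref{thm:crit} after a constant is added. Then for $\mu_-<\mu<\mu_+$ all of its ground states have $|\Lambda|$ particles, and the charge gap of $H^0$ at $|\Lambda|$ particles is at least $\mu_+-\mu_-$.
\end{corollary}
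\begin{proof}
Let $\mathcal E(n)$ be the lowest energy of $H^0$ with $n$ particles. For all but finitely many $\mu$, the minimizer $n$ of $\mathcal E(n)-\mu n$ is unique. It then equals $\lim_{M\to\infty}\langle N\rangle=|\Lambda|$. By continuity,
\[
\mathcal E(n)-\mathcal E(|\Lambda|)\ge\mu\,(n-|\Lambda|)\qquad\text{for all $n$ and all }\mu\in[\mu_-,\mu_+].
\]
For interior $\mu$ and $n\ne|\Lambda|$ the inequality is therefore strict. For the gap, add the two cases $n=|\Lambda|\pm1$, $\mu=\mu_\pm$.
\end{proof}

\subsection{Estimates for the Bilayer}
We return to the bilayer, with $\theta$ sufficiently small. Let $h_a$ be the restriction of $h$ to cell $a$. Let $E_{a,1}\le E_{a,2}\le\cdots$ be its eigenvalues and $u_a$ a normalized ground state.

\begin{lemma}\label{lem:one}
There is $\lambda_1\in\R$ such that, uniformly in $a$ and $b_0$:
\begin{enumerate}
\item[(i)] $h-E_*\ge c\dist(\rho,\Z^2)^2-C\theta$.
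\item[(ii)] $\|\psi\|_\infty^2\le C\log(1/\theta)\langle\psi,(h-E_*+C\theta)\psi\rangle$ for $\psi$ supported in one cell.
\item[(iii)] $|E_{a,1}-E_*-\lambda_1\theta|\le C\theta^{3/2}$ and $E_{a,2}-E_{a,1}\ge c_2\theta$, with $c_2>0$.
\item[(iv)] $\|u_a\|_4^4\ge c\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Section \ref{proof:one}.
\end{proof}

We now set
\[
H_a=H^0_{\{a\}}-\mu N_a+(\mu-E_{a,1}),
\]
and let $T_e$ collect all hopping and interaction terms between the two cells of $e$. Then $H_\Lambda$ equals $H^0_\Lambda-\mu N$ up to a constant. Let $P_a$ be the rank-two projection onto the states of cell $a$ with one electron, in $u_a\otimes\up$ or $\overline{u_a}\otimes\dn$.

\begin{lemma}\label{lem:cell}
If $c_0$ is small and $C_0$ is large, then for $U\ge C_0\sqrt\theta$ and $\mu\in\mathcal J$, condition \eqref{e:cell} holds with $g=\Delta/2$. Moreover,
\[
0\le\mu-E_{a,1}\le C\theta,\qquad E_{a,2}-\mu\ge c\theta,\qquad \sum_{e\ni a}\|P_aT_eP_a\|\le C\theta^2 .
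\]
\end{lemma}
\begin{proof}
See Section \ref{proof:cell}.
\end{proof}

The operators $T_e$ of adjacent cells are not small, since about $1/\theta$ bonds of unit strength cross their common side. The cluster operators are nevertheless small, because an electron rarely reaches that side.

\begin{lemma}\label{lem:tunnel}
In the setting of Lemma \ref{lem:cell}, let $\theta^{-3/2}\le\tau\le2\theta^{-3/2}$. Then \eqref{e:treebound} holds with $\lambda=e^{C\theta\tau}$ and $w_{\{a,a'\}}=e^{-c|a-a'|/\theta}$.
\end{lemma}
\begin{proof}
See Section \ref{proof:tunnel}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A Twisted Bilayer}
Take two square or two triangular lattices, with one orbital per site and nearest-neighbor hopping $-t<0$. The monolayer band $e(k)$ has a unique nondegenerate minimum at $k=0$. Let the interlayer hopping be $-f$, where $f>0$ satisfies Assumption \ref{as:decay} and has a positive Fourier transform. One such choice is the Slater--Koster function $f(r)=f_0\exp(-\sqrt{|r|^2+d_0^2}/r_0)$, with any $f_0,d_0,r_0>0$. Then
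\[
\varepsilon(k,b)=e(k)-\Bigl|\sum_mf(A_1m-b)e^{-ik\cdot m}\Bigr|\ \ge\ e(k)-\sum_mf(A_1m-b),
\]
with equality at $k=0$. By Poisson summation the last sum is a cosine series in $b$ with positive coefficients, so it has a unique nondegenerate maximum at $b=0$. The two bands are split at $(0,0)$, and Assumption \ref{as:min} follows. Thus arbitrarily weak interlayer coupling and repulsion produce a Mott insulator once the twist is small enough.

\subsection{The Hubbard Model}
\begin{corollary}\label{cor:hubbard}
Consider the Hubbard model on a finite connected graph of degree at most $z$, with on-site repulsion $U$ and real or complex hoppings of modulus at most $t$. There is an absolute constant $C$ such that, if $U>2Czt$, the charge gap at half filling is at least $U-2Czt$.
\end{corollary}
\begin{proof}
Take the sites as cells, with the graph metric, and let $H_a=Un_{a\up}n_{a\dn}-\mu(N_a-1)$. Then \eqref{e:cell} holds with $g=\min\{\mu,U-\mu\}$. Also $P_aT_eP_a=0$, $\|T_e\|\le2t$ and $H_\pi\ge-zt|K|$. By \eqref{e:tree}, the bound \eqref{e:treebound} holds with $\lambda=e^{\tau zt}$ and with $w_e=2\tau t$ on the edges, so $W\le4\tau zt$. Choose $\tau=10^{-8}/(zt)$. Then $\zeta\le\frac12$ whenever $\tau g\ge7$. Corollary \ref{cor:gap} applies on $[Czt,U-Czt]$ with $C=7\cdot10^8$.
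\end{proof}

\section{Conclusions}\label{sec:concl}
We have derived the moir\'e Mott insulator from an atomistic Hamiltonian. Incommensurability does not blur it: the filling is exactly one electron per moir\'e cell, although no translation maps one cell onto another. The argument uses no magnetic order and says nothing about which order occurs.

The theorem concerns the bottom of the spectrum, and its constants are far from physical values. It does not cover magic-angle graphene, whose flat bands lie in the middle of the spectrum, nor fractional fillings or unscreened Coulomb forces.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:crit}}\label{proof:crit}
Let $Z_S$ be the trace of $e^{-\beta H_S}$ over the Fock space of $S$, and let $Z=Z_\Lambda$. Put $q_a=N_a-1$, so that $q_aP_a=0$ and $\|q_a\|\le d$.

\emph{Step 1: removing cells.} For $B\subset\Lambda$, compress $H_\Lambda$ to the range of $\prod_{a\in B}P_a$. The result is $H_{\Lambda\setminus B}$ plus an operator of norm at most $|B|/(2\tau)$. By the min-max principle, compression does not increase the partition function. Hence
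\begin{equation}\label{e:remove}
Z_{\Lambda\setminus B}\le e^{M|B|/2}Z\le2^{M|B|}Z .
\end{equation}

\emph{Step 2: summing over clusters.} Define
\[
\omega(K)=\|\T_K\|\,(64/\zeta)^{|K|}\,2^{\diam K}.
\]
We claim that
\begin{equation}\label{e:KP}
\sum_{K\ni a}\omega(K)\,4^{|K|}\le1\qquad\text{for all }a .
\end{equation}
Let $R=256/\zeta$. The set $K=\{a\}$ contributes at most $Re^{-\tau g}\le\frac12$. The diameter of $K$ is at most the length of any spanning tree. By Cayley's formula, the sets of size $n\ge2$ therefore contribute at most
\[
(\lambda R)^n\frac{n^{n-2}}{(n-1)!}W^{n-1}\le(e\lambda R)^nW^{n-1}.
\]
Since $e\lambda RW\le(e\lambda R)^2W\le\frac14$, these terms add up to at most $\frac13$. This proves \eqref{e:KP}.

Insert \eqref{e:poly} into each factor of $e^{-\beta H_\Lambda}=(e^{-\tau H_\Lambda})^M$. A term is a product $\mathbf T_1\cdots\mathbf T_M$ of slice operators. It is labelled by a collection of \emph{polymers} $(K,m)$, with $m\in\Z/M\Z$, that are disjoint within each slice. Two polymers are \emph{linked} if they lie in consecutive slices and share a cell. A \emph{cluster} $\gamma$ is a connected collection of polymers, disjoint within each slice. Write $\gamma_m$ for the set of cells it covers in slice $m$, and put $|\gamma|=\sum_m|\gamma_m|$. Then
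\begin{equation}\label{e:clusters}
\sum_{\gamma:\ a\in\gamma_m}\ \prod_{(K,m')\in\gamma}\omega(K)\le1\qquad\text{for all }a,m .
\end{equation}
To see this, use induction on a bound for the number of polymers, and remove the polymer $(K,m)$ that contains $a$. Each remaining component covers one of the $2|K|$ points $(a',m\pm1)$ with $a'\in K$, and different components cover different points. The sum is thus at most $\sum_{K\ni a}\omega(K)(1+1)^{2|K|}\le1$.

\emph{Step 3: fixing one cluster.} Let $B_m=\gamma_{m-1}\cup\gamma_m\cup\gamma_{m+1}$. The terms having $\gamma$ as a connected component are obtained by adding, in each slice $m$, an arbitrary disjoint family of subsets of $\Lambda\setminus B_m$. By \eqref{e:poly}, their sum is $\mathbf S_1\cdots\mathbf S_M$, where
\[
\mathbf S_m=\prod_{(K,m)\in\gamma}\T_K\ \prod_{a\in B_m\setminus\gamma_m}P_a\ \ e^{-\tau H_{\Lambda\setminus B_m}} .
\]
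The first two factors are even operators in the cells $B_m$, whose Fock space has dimension at most $2^{d|B_m|}$. By \eqref{e:remove} and $M\ge d$, the Schatten $M$-norm satisfies
\[
\|\mathbf S_m\|_M\le2^{d|B_m|/M}Z_{\Lambda\setminus B_m}^{1/M}\prod_{(K,m)\in\gamma}\|\T_K\|
\le4^{|B_m|}Z^{1/M}\prod_{(K,m)\in\gamma}\|\T_K\| .
\]
Since $\sum_m|B_m|\le3|\gamma|$, H\"older's inequality for traces gives, for any operator $O$,
\begin{equation}\label{e:holder}
|\Tr(O\,\mathbf S_1\cdots\mathbf S_M)|\le Z\,\|O\|\,\zeta^{|\gamma|}\prod_{(K,m)\in\gamma}\omega(K)\,2^{-\diam K}.
\end{equation}

\emph{Step 4: conservation of charge.} Fix a term and one of its components $\gamma$, and let $Q_m=\sum_{a\in\gamma_m}q_a$. Then $Q_m$ commutes with $\mathbf T_m$. If $a\in\gamma_{m\pm1}\setminus\gamma_m$, no polymer of slice $m$ contains $a$, since it would be linked to $\gamma$. So $\mathbf T_m$ has the factor $P_a$, and $q_a\mathbf T_m=\mathbf T_mq_a=0$. It follows that
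\begin{equation}\label{e:cons}
Q_m\mathbf T_m\mathbf T_{m+1}=\mathbf T_m\Bigl(\sum_{a\in\gamma_m\cup\gamma_{m+1}}q_a\Bigr)\mathbf T_{m+1}=\mathbf T_mQ_{m+1}\mathbf T_{m+1}.
\end{equation}

\emph{Step 5: the particle number.} We have $q_a\mathbf T_1=0$ unless a polymer of slice 1 contains $a$. Therefore
\[
\Tr\bigl((N-|\Lambda|)e^{-\beta H_\Lambda}\bigr)=\sum_\gamma\Tr(Q_1\mathbf S_1\cdots\mathbf S_M).
\]
By \eqref{e:cons}, a cluster with some $\gamma_m=\emptyset$ contributes zero. Every other cluster has $|\gamma|\ge M$. Now use \eqref{e:holder}, the bound $\|Q_1\|\le d|\gamma_1|$, and \eqref{e:clusters}. The sum is at most $Z\,d\,|\Lambda|\,\zeta^M$ in modulus.

\emph{Step 6: correlations.} Consider a term $\Tr(XX'\mathbf T)$, with $\mathbf T=\mathbf T_1\cdots\mathbf T_M$. At most one of its components has $a\in\gamma_1\cup\gamma_M$, since slices $M$ and $1$ are consecutive. Call it $\gamma$, and put $\gamma=\emptyset$ if there is none. Let $Q$ be the sum of the $q_{a''}$ over $a''\in\gamma_1\cup\gamma_M\cup\{a\}$. Step 4 shows that $Q\mathbf T=\mathbf TQ$, so $\Tr([Q,XX']\mathbf T)=0$. If $a'\notin\gamma_1\cup\gamma_M$, then $[Q,XX']=\kappa XX'$, and the term vanishes.

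For each remaining cluster, the diameters of its polymers add up to at least $|a-a'|$. Apply \eqref{e:holder} with $O=XX'$, and then \eqref{e:clusters} at $(a,1)$ and at $(a,M)$. This gives the stated bound. \qed

\subsection{Proof of Lemma \ref{lem:one}}\label{proof:one}
\emph{Local coordinates.} Fix $a$. Define $r_a$ by $\rho(r_a)=a$, and put
\[
y=A_1^{-1}(r_a-b_*),\qquad s_n=\theta(n-y),\qquad D_\theta=(A_2-A_1)/\theta .
\]
The matrix $D_\theta$ is smooth and invertible near $\theta=0$. Replace the labels $n$ of sheet 2 by $n+a$. A direct computation shows that the site of sheet 2 with new label $n$ lies at $A_1n+b_*+D_\theta s_n$. For bounded $s_n$, orbitals of both sheets satisfy $\rho_x-a=A_1^{-1}D_0s_n+O(\theta)$. As a matrix on $\ell^2(\Z^2;\mathbb C^{\A_1\cup\A_2})$,
\begin{equation}\label{e:kernel}
h(n,n')=\mathsf t_{n-n'}\bigl(\tfrac12(s_n+s_{n'}),\theta\bigr),\qquad \mathsf t_m(s,0)=t_m(b_*+D_0s).
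\end{equation}
The functions $\mathsf t_m$ are smooth and do not depend on $a$ or $b_0$. For bounded $s$ and small $\theta$, they and their derivatives decay exponentially in $m$. Write $p(k,s)=\hat h(k,b_*+D_0s)$.

\emph{Proof of (i) and (ii).} Let $\nu(k)=\sum_{j=1}^2|e^{ik_j}-e^{ik_{*,j}}|^2$, regarded also as a Fourier multiplier. By Assumption \ref{as:min}, for small $c>0$,
\[
f(k,s):=p(k,s)-E_*-c\bigl(|s|^2+\nu(k)\bigr)\ge0\qquad\text{when }|A_1^{-1}D_0s|_\infty\le\tfrac34 .
\]
Let $f_m(s)$ be the Fourier coefficients of $f$. Take a real, even $\chi\in C_c^\infty(\R^2)$ with $\int\chi^2=1$, and put $\chi_w(n)=\theta^{1/2}\chi(\theta^{1/2}(n-w))$ for $w\in\R^2$. If $\psi$ is supported in $|\rho-a|\le\frac23$, then
\[
\int_{\R^2}\bigl\langle\chi_w\psi,\ f(\cdot,\theta(w-y))\,\chi_w\psi\bigr\rangle\,dw\ge0 .
\]
The kernel of this form is $\int\chi_w(n)\chi_w(n')f_m(\theta(w-y))\,dw$, with $m=n-n'$. The weight $\chi_w(n)\chi_w(n')$ is even about $w=\frac12(n+n')$. It is supported within $C\theta^{-1/2}$ of that point, and its integral is $1+O(\theta|m|^2)$. By Taylor's formula, the kernel equals $f_m(\frac12(s_n+s_{n'}))+O(\theta e^{-c|m|})$. Comparing with \eqref{e:kernel} and enlarging $C$, we obtain
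\begin{equation}\label{e:garding}
\langle\psi,(h-E_*+C\theta)\psi\rangle\ge c\,\langle\psi,(|s_n|^2+\nu+\theta)\psi\rangle .
\end{equation}
Since $\int(\nu(k)+\theta)^{-1}dk\le C\log(1/\theta)$, the Cauchy--Schwarz inequality gives (ii).

Suppose that $\sum_i\chi_i^2=1$, where the $\chi_i$ are real functions of $\rho$ with bounded gradients and bounded overlap. Then $h-\sum_i\chi_ih\chi_i$ has kernel $\frac12h(x,x')\sum_i(\chi_i(x)-\chi_i(x'))^2$, so
\begin{equation}\label{e:IMS}
\Bigl\|h-\sum_i\chi_ih\chi_i\Bigr\|\le C\theta^2 .
\end{equation}
The same holds after deleting any set of entries of $h$. Apply \eqref{e:IMS} with functions supported in the patches $|\rho-a|\le\frac23$, and use \eqref{e:garding} in each patch. This proves (i).

\emph{Proof of (iii).} For a vector-valued Schwartz function $G$, let $\psi[G]$ be the restriction to cell $a$ of
\[
n\mapsto\theta^{1/2}e^{ik_*\cdot n}G(\xi_n),\qquad \xi_n=\theta^{1/2}(n-y).
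\]
Taylor expansion of \eqref{e:kernel} gives, in $\ell^2$ and uniformly in $a$ and $b_0$,
\begin{equation}\label{e:taylor}
(h_a-E_*)\psi[G]=\psi\bigl[(L_0+\theta^{1/2}L_1+\theta L_2)G\bigr]+O(\theta^{3/2}).
\end{equation}
Here $L_0=p(k_*,0)-E_*$. The operators $L_1$ and $L_2$ are the Weyl quantizations of the linear and quadratic Taylor terms of $p$ at $(k_*,0)$, under $k-k_*\mapsto-i\nabla_\xi$ and $s\mapsto\xi$. In addition, $L_2$ contains a constant Hermitian matrix that comes from $\partial_\theta\mathsf t_m$.

Let the unit vector $\mathbf e$ span $\ker L_0$, and let $L_0^{-1}$ be the inverse on $\mathbf e^\perp$, extended by zero. Since $\nabla\varepsilon(k_*,b_*)=0$, we have $\mathbf e^*L_1\mathbf e=0$. Put
\[
\mathcal L=\mathbf e^*(L_2-L_1L_0^{-1}L_1)\,\mathbf e .
\]
By second-order perturbation theory, $\mathcal L$ is a real constant plus the Weyl quantization of the quadratic Taylor term of $\varepsilon(k,b_*+D_0s)$. That term is positive definite. So $\mathcal L$ is a harmonic oscillator, with eigenvalues $\lambda_1<\lambda_2\le\cdots$ and Schwartz eigenfunctions.

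For a scalar Schwartz function $\phi$, set
\[
G_1=-L_0^{-1}L_1\phi\mathbf e,\qquad G_2=-L_0^{-1}(L_2\phi\mathbf e+L_1G_1),\qquad
\psi_\phi=\psi[\phi\mathbf e+\theta^{1/2}G_1+\theta G_2].
\]
Then \eqref{e:taylor} yields
\begin{equation}\label{e:quasi}
(h_a-E_*)\psi_\phi=\theta\,\psi[(\mathcal L\phi)\mathbf e]+O(\theta^{3/2}).
\end{equation}
Taking for $\phi$ the ground state of $\mathcal L$, we find an eigenvalue of $h_a$ within $C\theta^{3/2}$ of $E_*+\lambda_1\theta$.

It remains to show that $h_a$ has only one eigenvalue below $E_*+\frac12(\lambda_1+\lambda_2)\theta$. Otherwise, along a sequence $\theta\to0$ with some choices of $a$ and $b_0$, there are two orthonormal eigenvectors below this level. Let $\psi$ be either of them, with eigenvalue $E_*+\theta\ell$. By (i), $\ell$ is bounded. Define
\[
F(\xi)=\theta^{-1/2}e^{-ik_*\cdot n}\psi(n)\qquad\text{for }\xi\in\xi_n+\theta^{1/2}[0,1)^2 .
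\]
Then $\|F\|_2=1$. By \eqref{e:garding}, $\||\xi|F\|_2$ is bounded, and so are the $L^2$ norms of the difference quotients of $F$ with step $\theta^{1/2}$. The Kolmogorov--Riesz theorem gives a subsequence along which $F\to F_0$ in $L^2$ and $\ell\to\ell_0<\lambda_2$.

Pairing $\psi$ with \eqref{e:taylor} gives $L_0F_0=0$, so $F_0=\phi_0\mathbf e$. Pairing it with \eqref{e:quasi} and dividing by $\theta$ gives $\langle\phi_0,\mathcal L\phi\rangle=\ell_0\langle\phi_0,\phi\rangle$ for all Schwartz $\phi$. We obtain two orthonormal eigenfunctions of $\mathcal L$ with eigenvalues below $\lambda_2$, a contradiction.

\emph{Proof of (iv).} By (i) and (iii), half of the mass of $u_a$ lies in $|\rho-a|\le C\sqrt\theta$. This set contains $O(1/\theta)$ orbitals, and the Cauchy--Schwarz inequality gives (iv). \qed

\subsection{Proof of Lemma \ref{lem:cell}}\label{proof:cell}
Write $E_1=E_{a,1}$ and $u=u_a$. For lower bounds we may drop $v\ge0$.

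Consider two electrons of opposite spin in cell $a$, with normalized wave function $\Psi=\alpha\,u\otimes\bar u+\Phi$, where $\Phi\perp u\otimes\bar u$. Put
\[
\mathsf k=\langle\Psi,(h_a\otimes1+1\otimes\bar h_a-2E_1)\Psi\rangle,\qquad \|\Psi\|_{\rm d}^2=\sum_x|\Psi(x,x)|^2 .
\]
The energy of $\Psi$ is at least $2E_1+\mathsf k+U\|\Psi\|_{\rm d}^2$. The value of $\mathsf k$ is unchanged when $\Psi$ is replaced by $\Phi$, and $\mathsf k\ge c_2\theta\|\Phi\|^2$. If $\|\Phi\|^2\ge\frac12$, then $\mathsf k\ge c\theta$.

Otherwise $|\alpha|^2\ge\frac12$. Apply Lemma \ref{lem:one}(ii) to each function $\Phi(\cdot,x')$ and sum over $x'$. This gives
\[
\|\Phi\|_{\rm d}^2\le C\log(1/\theta)\bigl(\mathsf k+\theta\|\Phi\|^2\bigr)\le C\log(1/\theta)\,\mathsf k .
\]
By Lemma \ref{lem:one}(iv),
\[
c\theta\le\|\alpha\,u\otimes\bar u\|_{\rm d}^2\le2\|\Psi\|_{\rm d}^2+2\|\Phi\|_{\rm d}^2
\le C\bigl(U^{-1}+\log(1/\theta)\bigr)\bigl(\mathsf k+U\|\Psi\|_{\rm d}^2\bigr).
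\]
In both cases the energy is at least $2E_1+4\Delta$ if $c_0$ is small. We also take $c_0$ so small that $8\Delta\le c_2\theta$.

By the Pauli principle, two electrons of equal spin have energy at least $2E_1+c_2\theta$, and $n\ge3$ electrons have energy at least $nE_1+(n-2)c_2\theta$. Hence
\[
\mathcal E_{\{a\}}(n)\ge nE_1+4\Delta(n-1)\qquad(n\ge2).
\]
Since $U\ge C_0\sqrt\theta$,
\begin{equation}\label{e:Delta}
\Delta\ge\tfrac12c_0\,\theta^{3/2}\min\bigl\{C_0,\ \theta^{-1/2}/\log(1/\theta)\bigr\}.
\end{equation}
For large $C_0$ and small $\theta$, Lemma \ref{lem:one}(iii) thus gives $\frac12\Delta\le\mu-E_1\le\frac72\Delta$ for $\mu\in\mathcal J$. So $H_a\ge\Delta/2$ when $N_a=0$ or $N_a\ge2$. When $N_a=1$, the operator $H_a$ vanishes on the range of $P_a$ and is at least $c_2\theta$ on its complement. This proves \eqref{e:cell} and the two bounds involving $\mu$.

Fix a smooth periodic function $\vartheta(\rho)$ that equals $0$ where $\dist(\rho,\Z^2)\le\frac18$ and $\pi/2$ on the \emph{barrier}
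\[
Y=\{\dist(\rho,\Z^2)\ge\tfrac14\}.
\]
Let $\chi_{\rm b}=\sin\vartheta$, and let $\chi_a$ equal $\cos\vartheta$ in cell $a$ and $0$ elsewhere. From $(h_a-E_1)u=0$ we get
\[
\langle\chi_{\rm b}u,(h_a-E_1)\chi_{\rm b}u\rangle=-\tfrac12\langle u,[\chi_{\rm b},[\chi_{\rm b},h_a]]u\rangle=O(\theta^2).
\]
By Lemma \ref{lem:one}(i), the left side is at least $c\|\chi_{\rm b}u\|^2$. Hence $\|1_Yu\|^2\le C\theta^2$. The hopping part of $P_aT_eP_a$ vanishes, and $P_an_xP_a=|u(x)|^2P_a$. Therefore
\[
\sum_{e\ni a}\|P_aT_eP_a\|\le2\sum_{x\in a}|u(x)|^2\sum_{x'\notin a}v(x,x')\le C\|1_Yu\|^2+e^{-c/\theta}\le C\theta^2 .
\]
This completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:tunnel}}\label{proof:tunnel}
For a partition $\pi$ of $K$, let $h_\pi=\bigoplus_{S\in\pi}h_S$. The operator $H_\pi$ is the sum of $\dG(h_\pi-\mu)$, nonnegative interaction terms and nonnegative constants.

\emph{Step 1: the barrier.} We claim that for some $c_1>0$,
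\begin{equation}\label{e:stab}
\dG(h_\pi-\mu-\theta^2-c_11_Y)\ge-C\theta|K| .
\end{equation}
Use \eqref{e:IMS} with the functions $\chi_a$ and $\chi_{\rm b}$ of Section \ref{proof:cell}. Since $1_Y\le\chi_{\rm b}^2$,
\[
h_\pi-\mu-\theta^2-c_11_Y\ge\sum_{a\in K}\chi_a(h_a-\mu-C\theta^2)\chi_a+\chi_{\rm b}(h_\pi-\mu-c_1-C\theta^2)\chi_{\rm b}.
\]
Lemma \ref{lem:one}(i) passes to $h_\pi$, which is a direct sum of restrictions of $h$. So the last term is nonnegative for small $c_1$. By Lemma \ref{lem:cell}, $h_a-\mu-C\theta^2\ge-C\theta|u_a\rangle\langle u_a|$. The Pauli principle gives $\dG(|\chi_au_a\rangle\langle\chi_au_a|)\le2$, and \eqref{e:stab} follows.

\emph{Step 2: weights.} If $e=\{a,a'\}$ with $|a-a'|=1$, let $F_e$ be the common side or corner of the closed unit squares centered at $a$ and $a'$. For a small constant $\eta>0$, put
\[
\varphi_e(x)=\frac\eta\theta\Bigl(\frac18-\dist(\rho_x,F_e)\Bigr)_+ .
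\]
For other pairs put $\varphi_e=0$. These functions have bounded overlap and are supported in $\dist(\rho,\Z^2)\ge\frac38$. Any combination $\varphi=\sum_e\alpha_e\varphi_e$ with real $|\alpha_e|\le1$ satisfies
\[
|\varphi(x)-\varphi(x')|\le C\eta|r_x-r_{x'}| .
\]
The Hermitian part of $e^\varphi h_\pi e^{-\varphi}$ has kernel $h_\pi(x,x')\cosh(\varphi(x)-\varphi(x'))$. It differs from $h_\pi$ only where $x$ or $x'$ is in the support of $\varphi$. If one of them is then outside $Y$, their distance is at least $c/\theta$. For small $\eta$, Schur's test gives
\[
\operatorname{Re}\bigl(e^\varphi h_\pi e^{-\varphi}\bigr)\ge h_\pi-C\eta^21_Y-e^{-c/\theta}\ge h_\pi-\tfrac12c_11_Y-\theta^2 .
\]
The operator $\Gamma_\varphi=\exp(\sum_x\varphi(x)n_x)$ commutes with all interaction terms, and it conjugates $\dG(h_\pi)$ into $\dG(e^\varphi h_\pi e^{-\varphi})$. Together with \eqref{e:stab}, this yields
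\begin{equation}\label{e:weighted}
\operatorname{Re}\bigl(\Gamma_\varphi H_\pi\Gamma_\varphi^{-1}\bigr)\ge\tfrac12c_1\dG(1_Y)-C\theta|K| .
\end{equation}

\emph{Step 3: the marked factors.} For such $\varphi$ and small $\eta$, we claim that
\begin{equation}\label{e:jump}
\bigl\|\Gamma_{-\varphi_e}\Gamma_\varphi T_e\Gamma_\varphi^{-1}\bigr\|\le e^{-c|a-a'|/\theta},\qquad e=\{a,a'\}.
\end{equation}
The operator $T_e$ is a sum of $O(\theta^{-4})$ terms $c^*_{x\sigma}c_{x'\sigma}$ and $n_xn_{x'}$, with $x,x'$ in different cells of $e$. Their coefficients are at most $Ce^{-c|r_x-r_{x'}|}$. Conjugation by $\Gamma_\varphi$ multiplies a coefficient by at most $e^{C\eta|r_x-r_{x'}|}$.

If $|a-a'|\ge2$, then $|r_x-r_{x'}|\ge c|a-a'|/\theta$, and \eqref{e:jump} follows. If $|a-a'|=1$, then $\dist(\rho_x,F_e)\le|\rho_x-\rho_{x'}|$, so
\[
\varphi_e(x)\ge\frac\eta{8\theta}-C\eta|r_x-r_{x'}| .
\]
Since $\varphi_e\ge0$, we have $\|\Gamma_{-\varphi_e}c^*_{x\sigma}\|\le e^{-\varphi_e(x)}$. Every term begins with a creation operator at $x$, so every term is $O(e^{-\eta/(8\theta)})$. Again \eqref{e:jump} follows.

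\emph{Step 4: a time-dependent weight.} Fix the edges $e_j$ and the times $s_j$ in \eqref{e:tree}, and define
\[
\varphi(s)=\sum_{j=1}^n\Bigl(\frac s\tau-1_{s>s_j}\Bigr)\varphi_{e_j},\qquad0\le s\le\tau .
\]
The edges are distinct, so $\varphi(s)$ is of the form allowed in Step 2. It vanishes at $s=0$ and at $s=\tau$, and it drops by $\varphi_{e_j}$ at $s_j$. Between these times,
\[
\partial_s\varphi\le C(\theta\tau)^{-1}1_Y\le\tfrac12c_11_Y .
\]
Let $\Psi(s)$ be obtained by applying to a vector $\Psi(0)$ the factors of the integrand up to time $s$. Put $\Xi(s)=\Gamma_{\varphi(s)}\Psi(s)$. Between the times $s_j$, \eqref{e:weighted} gives
\[
\tfrac12\partial_s\|\Xi\|^2=\bigl\langle\Xi,\bigl(\dG(\partial_s\varphi)-\operatorname{Re}(\Gamma_\varphi H_\pi\Gamma_\varphi^{-1})\bigr)\Xi\bigr\rangle\le C\theta|K|\,\|\Xi\|^2 .
\]
At time $s_j$, the vector $\Xi$ is multiplied by the operator in \eqref{e:jump} with $e=e_j$. Since $\Xi=\Psi$ at both ends, the integrand has norm at most
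\[
e^{C\theta\tau|K|}\prod_{j=1}^ne^{-c|a_j-a_j'|/\theta},\qquad e_j=\{a_j,a_j'\}.
\]
Each tree has $n!$ orderings, and the time simplex has volume $\tau^n/n!$. Absorbing one factor $\tau$ into each edge weight completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{proof:main}
Let $\mu\in\mathcal J$ and $\beta\ge\theta^{-4}$. Put $M=\lfloor\beta\theta^{3/2}\rfloor$ and $\tau=\beta/M$. For small $\theta$ we have $\theta^{-3/2}\le\tau\le2\theta^{-3/2}$. Also $M\ge\frac12\theta^{-5/2}$, which exceeds the number $d\le C\theta^{-2}$ of modes in a cell.

Lemma \ref{lem:cell} gives \eqref{e:cell} with $g=\Delta/2$, and $\sum_{e\ni a}\|P_aT_eP_a\|\le C\theta^2\le1/(2\tau)$. Lemma \ref{lem:tunnel} gives $\lambda\le e^{C\theta^{-1/2}}$ and $W\le e^{-c/\theta}$. Since $\tau\Delta\le C\theta^{-1/2}$, it follows that $e\lambda\sqrt W\le e^{-\tau\Delta/2}$ for small $\theta$. By \eqref{e:Delta}, $\tau\Delta\ge25$ if $C_0$ is large and $\theta_0$ is small. Hence
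\[
\zeta=512\,e^{-\tau\Delta/2}\le e^{-\tau\Delta/4}<1 .
\]
Theorem \ref{thm:crit} now gives (b) and (c). Corollary \ref{cor:gap}, with $\tau=\theta^{-3/2}$, gives (a). \qed

\begin{thebibliography}{99}
\bibitem{ADHH} D. Abanin, W. De Roeck, W. W. Ho, F. Huveneers, A rigorous theory of many-body prethermalization for periodically driven and closed quantum systems, \emph{Comm. Math. Phys.} 354 (2017), 809--827.
\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.
\bibitem{BCMQ} G. Bal, P. Cazeaux, D. Massatt, S. Quinn, Macroscopic approximation of tight-binding models near spectral degeneracies and validity for wave packet propagation, arXiv:2602.08073.
\bibitem{BLS} S. Becker, L. Lin, K. D. Stubbs, Exact ground state of interacting electrons in magic angle graphene, \emph{Comm. Math. Phys.} 406 (2025).
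\bibitem{BKU} C. Borgs, R. Koteck\'y, D. Ueltschi, Low temperature phase diagrams for quantum perturbations of classical spin systems, \emph{Comm. Math. Phys.} 181 (1996), 409--446.
\bibitem{Bry} D. C. Brydges, A short course on cluster expansions, in \emph{Critical Phenomena, Random Systems, Gauge Theories} (Les Houches 1984), North-Holland, 1986.
\bibitem{CM} E. Canc\`es, L. Meng, Semiclassical analysis of two-scale electronic Hamiltonians for twisted bilayer graphene, arXiv:2311.14011.
\bibitem{DFF} N. Datta, R. Fern\'andez, J. Fr\"ohlich, Low-temperature phase diagrams of quantum lattice systems I, \emph{J. Stat. Phys.} 84 (1996), 455--534.
\bibitem{DRS} W. De Roeck, M. Salmhofer, Persistence of exponential decay and spectral gaps for interacting fermions, \emph{Comm. Math. Phys.} 365 (2019), 773--796.
\bibitem{FFU} R. Fern\'andez, J. Fr\"ohlich, D. Ueltschi, Mott transition in lattice boson models, \emph{Comm. Math. Phys.} 266 (2006), 777--795.
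\bibitem{FL} J. Fr\"ohlich, E. H. Lieb, Phase transitions in anisotropic lattice spin systems, \emph{Comm. Math. Phys.} 60 (1978), 233--267.
\bibitem{JM} I. Jauslin, V. Mastropietro, Incommensurate twisted bilayer graphene: emerging quasi-periodicity and stability, arXiv:2510.12918.
\bibitem{LW} E. H. Lieb, F. Y. Wu, Absence of Mott transition in an exact solution of the short-range, one-band model in one dimension, \emph{Phys. Rev. Lett.} 20 (1968), 1445--1448.
\bibitem{MMMTW} G. Marcelli, T. Miyao, D. Monaco, S. Teufel, M. Wesle, The colored Hofstadter butterfly as a many-body quantum Hall phase diagram, arXiv:2606.26256.
\bibitem{MCLO} D. Massatt, S. Carr, M. Luskin, C. Ortner, Incommensurate heterostructures in momentum space, \emph{Multiscale Model. Simul.} 16 (2018), 429--451.
\bibitem{Regan} E. C. Regan et al., Mott and generalized Wigner crystal states in WSe$_2$/WS$_2$ moir\'e superlattices, \emph{Nature} 579 (2020), 359--363.
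\bibitem{Simon} B. Simon, Semiclassical analysis of low lying eigenvalues I, \emph{Ann. Inst. H. Poincar\'e A} 38 (1983), 295--308.
\bibitem{Tang} Y. Tang et al., Simulation of Hubbard model physics in WSe$_2$/WS$_2$ moir\'e superlattices, \emph{Nature} 579 (2020), 353--358.
\bibitem{Uel} D. Ueltschi, Analyticity in Hubbard models, \emph{J. Stat. Phys.} 95 (1999), 693--717.
\bibitem{Wu} F. Wu, T. Lovorn, E. Tutuc, A. H. MacDonald, Hubbard model physics in transition metal dichalcogenide moir\'e bands, \emph{Phys. Rev. Lett.} 121 (2018), 026402.
\end{thebibliography}

\end{document}
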